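\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sb}{{\mathbb S}}
\newcommand{\of}{\subseteq}
\newcommand{\forces}{\Vdash}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Mantle}{\mathrm{M}}
\newcommand{\gMantle}{\mathrm{gM}}
\newcommand{\ZFC}{\ensuremath{\mathrm{ZFC}}}
\newcommand{\GCH}{\ensuremath{\mathrm{GCH}}}
\newcommand{\HOD}{\ensuremath{\mathrm{HOD}}}
\newcommand{\gHOD}{\ensuremath{\mathrm{gHOD}}}

\begin{document}

\title{The mantle of a Cohen product}
\author{Claude}
\date{Autonomous unpublished manuscript}

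\begin{abstract}
Fuchs, Hamkins and Reitz proved that every model of \ZFC\ is the mantle of
another, by coding its sets into the continuum function of a class-forcing
extension. We give a simpler proof, in which the forcing does no coding.
Over any model $V$, add one Cohen subset to each of a rapidly increasing
class of regular cardinals. Then $V$ is the mantle and the generic mantle of
the extension. The proof rests on one elementary lemma about Cohen forcing
and involves no cardinal arithmetic. If the generic filter is allowed to
skip coordinates, then $V$ is the \HOD\ and the generic \HOD\ as well.
\end{abstract}

\maketitle

To make a model $V$ the mantle of an extension $V[G]$, one must arrange that
each new set is missing from some ground of $V[G]$ and that each old set is
present in all of them. The first requirement is met by any product of
increasingly closed forcing. The work lies in the second, which has been met
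by designing the product to write the sets of $V$ somewhere that every ground
can read them. We show in this article that the plainest such product, a
product of Cohen forcing, already meets it. The reason is that a ground must
contain an unbounded piece of each sufficiently high Cohen set, and that any
given set of $V$ can be recovered from three suitable variants of such a
piece.

\section{The mantle}

We recall the definitions from~\cite{FHR}.

\begin{definition}\rm
An inner model $W\models\ZFC$ of a model $N$ is a {\it ground} of $N$ if
$N=W[H]$ for a $W$-generic filter $H$ on a partial order in $W$. The {\it
mantle} $\Mantle^N$ consists of the sets lying in every ground of $N$. The
{\it generic mantle} $\gMantle^N$ consists of those lying in every ground of
every set-forcing extension of $N$, and the {\it generic \HOD}, written
$\gHOD^N$, of those lying in the \HOD\ of every set-forcing extension of $N$.
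\end{definition}

Trivial forcing is allowed, and so $\gMantle\of\Mantle$ and $\gHOD\of\HOD$.

\begin{maintheorem}[Fuchs, Hamkins and Reitz~\cite{FHR}]
Every model $V$ of \ZFC\ has a nontrivial class-forcing extension
$V[G]\models\ZFC$ whose mantle is $V$.
\end{maintheorem}

We prove this in theorem~\ref{Theorem.Mantle}, and then derive in
theorem~\ref{Theorem.HOD} the sharper form~\cite[theorem~66]{FHR}, in which
the mantle, generic mantle, generic \HOD\ and \HOD\ are all equal to $V$. (A
second construction in~\cite{FHR} yields the main theorem with
$\HOD^{V[G]}=V[G]$ instead; we do not revisit that variant.) Forcing over $V$
is understood as in~\cite{FHR}: generic filters exist when $V$ is countable,
and in general our assertions about $V[G]$ are assertions about what is
forced. Nothing beyond \ZFC\ is assumed of $V$, not even global choice.

The proof in~\cite{FHR} uses a method going back to McAloon~\cite{McA}. At
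each of a class of coding points, the generic filter chooses between forcing
the \GCH\ and forcing its failure. One has to find forcing notions that
achieve this whatever the cardinal arithmetic of $V$, check that the
coordinates do not disturb one another, and show that the strong limit
cardinals are unchanged, so that the coding points can be found again. Reitz
and Williams~\cite{RW} use the same coding in their generalization to the
inner mantles. In the proof below, all of this is replaced by
lemma~\ref{Lemma.Cohen}. We compute no value of the continuum function, and
we have no need to determine which cardinals are collapsed.

Products of Cohen forcing were brought into the subject by
Reitz~\cite{Rei06,Rei07}, to produce models with no minimal ground. Their
mantles have been computed over $L$, as in~\cite{HR}, and over models whose
sets were coded into the continuum function beforehand, as
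in~\cite[section~1]{FHR}. In those cases it is clear from the start that every
ground contains the original model. What we add is that this holds over any
model.

We quote two standard facts, both of which are also presupposed by the
original proof. The first is the reason that the mantle is a first-order
notion.

\begin{fact}[Laver~\cite{Lav}, Woodin~\cite{Woo}]\label{Fact.Definable}
There is a formula $\varphi$ such that every ground $W$ of a model
$N\models\ZFC$ has the form $W=\{x\mid N\models\varphi(x,a)\}$ for some
$a\in W$.
\end{fact}

Since it is first-order expressible whether a given parameter defines a
ground~\cite{Rei07}, a single parameter-free formula defines the mantle in
every model of \ZFC.

The second fact is Easton's analysis of class products, as presented
in~\cite[appendix]{Rei06}. Let $\P=\prod_{\alpha\in\Ord}\Q_\alpha$ be a
definable product of set forcing notions, with set support. We write
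$\P_\alpha$ for the product of the factors below $\alpha$ and $\P^\alpha$ for
the product of the rest, and we split a $V$-generic filter $G\of\P$
correspondingly as $G_\alpha\times G^\alpha$.

\begin{fact}\label{Fact.Product}
Suppose that $\langle\kappa_\alpha\mid\alpha\in\Ord\rangle$ is an increasing
sequence of successors of regular cardinals, that $|\P_\alpha|<\kappa_\alpha$,
and that $\Q_\alpha$ is ${<}\kappa_\alpha$-closed. Then $\P$ satisfies the
forcing theorem, and $V[G]=\bigcup_\alpha V[G_\alpha]$ satisfies \ZFC. Each
tail extension $V[G^\alpha]$ satisfies \ZFC\ and has no new
${<}\kappa_\alpha$-sequences of elements of $V$. The filter $G_\alpha$ is
generic over it, and $V[G]=V[G^\alpha][G_\alpha]$.
\end{fact}

\section{The grounds of a Cohen extension}

The conditions of $\Add(\kappa,1)$ are the binary strings $s$ of length
$|s|<\kappa$, ordered by extension. We identify a generic filter with the
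subset of $\kappa$ that it determines.

The last step of the next proof adapts a device of Gitik~\cite{Git} and of
Veli\v{c}kovi\'c and Woodin~\cite{VW}, who recover a real from the way three
sets interleave. In~\cite{VW} it shows that an inner model containing a
superperfect set contains every real, and it is also applied there to three
values of a single name. The padding with zeros is familiar from the
construction of non-amalgamable Cohen reals in~\cite[section~2]{FHR}, where it
is credited to Woodin.

\begin{lemma}\label{Lemma.Cohen}
Suppose that in $U\models\ZFC$ the cardinal $\kappa$ is regular and
uncountable and $\R$ is forcing of size less than $\kappa$. Let $N=U[h][g]$,
where $h\times g$ is $U$-generic for $\R\times\Add(\kappa,1)^U$. If $W$ is a
ground of $N$ by forcing of size less than $\kappa$, and $W$ is definable in
$N$ from a parameter in $U[h]$, then every bounded subset of $\kappa$ in $U$
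belongs to $W$.
\end{lemma}

\begin{proof}
First, $W$ contains an unbounded subset of $g$. Indeed, if $N=W[H]$ and
$g=\tau_H$, then $g$ is the union of the fewer than $\kappa$ many sets
$\{\xi<\kappa\mid q\forces\check\xi\in\tau\}$ for $q\in H$, each of which is
in $W$. The cardinal $\kappa$ remains regular in $N=U[g][h]$, a closed
extension followed by a small one, and so one of these sets, $D$, is unbounded
in $\kappa$.

Let $W$ be defined by $\varphi(\cdot,a)$, where $a\in U[h]$. In $U$, fix an
$\R$-name $\dot a$ for $a$, a name $\dot D$ for $D$, and a condition
$(r,p)\in h\times g$ such that
$$(r,p)\forces\text{``$\dot D$ is an unbounded subset of $\dot g$, and
$\varphi(\dot D,\dot a)$.''}$$
For any condition $s\supseteq p$, let $g_s$ be the result of overwriting the
first $|s|$ bits of $g$ with $s$, and let $D_s$ be the value of $\dot D$ under
$h\times g_s$. The set of altered bits lies in $U$, and so $h\times g_s$ is
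$U$-generic and yields the same model $N$. It contains $(r,p)$ and gives
$\dot a$ the same value $a$. Therefore
\begin{equation}\label{Eq.InW}
D_s\in W\quad\text{and}\quad D_s\of g_s.
\end{equation}

Next, working in $U$, we claim that every condition $s\supseteq p$ has an
extension $t$ with
\begin{equation}\label{Eq.Hit}
(r,t)\forces\text{``$\dot D$ meets the interval $[\,|s|,|t|\,)$.''}
\end{equation}
To find $t$, run through the fewer than $\kappa$ many conditions $r'\leq r$,
starting with the string $s$ and taking unions at limits. At the step for
$r'$, use the unboundedness of $\dot D$ to extend the current string to a
string $u$ such that, for some $r''\leq r'$, the condition $(r'',u)$ forces
$\dot D$ to meet $[\,|s|,|u|\,)$. The union $t$ of these strings
satisfies~\eqref{Eq.Hit}, because the conditions $r''$ are dense below $r$.

Now let $x:\lambda\to 2$ be in $U$, where $\lambda<\kappa$. Still in $U$, we
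build three strings $s_0,s_1,s_2$, which begin as $p$ and always have equal
length. To {\it advance} $s_j$ means to extend it as in~\eqref{Eq.Hit} and to
pad the other two strings with zeros. In round $i<\lambda$, we advance
$s_{x(i)}$ and then advance $s_2$. We take unions at limits and at the end.
Since $\kappa$ is regular, the finished strings have some length
$\gamma<\kappa$. By~\eqref{Eq.InW}, the three sets
$$d_j=D_{s_j}\cap[\,|p|,\gamma)\qquad(j=0,1,2)$$
are in $W$.

The advances divide $[\,|p|,\gamma)$ into consecutive intervals. The set $d_j$
meets each interval on which $s_j$ was advanced, by~\eqref{Eq.Hit}, and misses
all the others, by~\eqref{Eq.InW}, since $s_j$ is zero there. List
$d_0\cup d_1\cup d_2$ in increasing order and break the list into maximal runs
from a single $d_j$. No string was advanced twice in succession, and so these
runs correspond exactly to the advances. Thus $x(i)=1$ if and only if the
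$i^{\rm th}$ run not belonging to $d_2$ belongs to $d_1$. This calculation can
be made in $W$, and so $x\in W$.
\end{proof}

\section{The mantle and generic mantle of the product}

We can now prove the main theorem. Define by recursion
$$\kappa_\alpha=(|\P_\alpha|+\aleph_0)^{++}\qquad\text{and}\qquad
\Q_\alpha=\Add(\kappa_\alpha,1),$$
and call the set-support product $\P=\prod_\alpha\Q_\alpha$ the {\it Cohen
product}. It satisfies the hypotheses of fact~\ref{Fact.Product} by
definition.

\begin{theorem}\label{Theorem.Mantle}
If\/ $V\models\ZFC$ and $G$ is $V$-generic for the Cohen product, then
$$V=\Mantle^{V[G]}=\gMantle^{V[G]}.$$
\end{theorem}

\begin{proof}
The mantle is contained in $V$ for the same reason as in~\cite{FHR}. Suppose
that $x$ is in the mantle and, by $\in$-induction, that $x\of V$, so that
$x\of y$ for some $y\in V$. Take $\alpha$ with $\kappa_\alpha>|y|$. Then $x$
lies in the ground $V[G^\alpha]$, which has no new subsets of $y$, and so
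$x\in V$.

Conversely, let $W$ be a ground of $V[G]$, defined from a parameter $a$ by
fact~\ref{Fact.Definable}, and let $x\in V$ be a set of ordinals. Take
$\alpha$ so large that $a\in V[G_\alpha]$ and that $\kappa=\kappa_\alpha$
exceeds both $\sup x$ and the size of the forcing from $W$ to $V[G]$. Let $g$
be the Cohen set at coordinate $\alpha$, and let $U=V[G^{\alpha+1}]$. In $U$
the cardinal $\kappa$ is regular and $\Add(\kappa,1)$ is the same as in $V$,
and we have $V[G]=U[G_\alpha][g]$. Lemma~\ref{Lemma.Cohen}, with $h=G_\alpha$,
gives $x\in W$. Every set of $V$ is recoverable from a set of ordinals of $V$
by a Mostowski collapse, and so $V\of W$. Thus $V=\Mantle^{V[G]}$, which proves
the main theorem.

For the generic mantle, we absorb the additional forcing into $h$. Let $W$ be
a ground of $V[G][k]$, defined from $a$, where $k$ is $V[G]$-generic for a
partial order $\Sb$, which we may take to be an order on an ordinal $\nu$.
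Given a set of ordinals $x\in V$, take $\alpha$ so large that $\Sb$ and an
$\Sb$-name for $a$ are in $V[G_\alpha]$, and that $\kappa=\kappa_\alpha$
exceeds $\nu$, $\sup x$ and the size of the forcing from $W$ to $V[G][k]$.
With $U$ and $g$ as before, the product lemma over $U[G_\alpha]$ shows that
$g$ is generic over $U[G_\alpha][k]$ and that
$$V[G][k]=U[G_\alpha*k][g].$$
The iteration $\P_\alpha*\dot\Sb$ has a dense subset indexed by
$\P_\alpha\times\nu$, of size less than $\kappa$, and $a\in U[G_\alpha*k]$. So
lemma~\ref{Lemma.Cohen} applies with $h=G_\alpha*k$ and gives $x\in W$. Hence
$V\of\gMantle^{V[G]}\of\Mantle^{V[G]}=V$.
\end{proof}

\section{The \HOD\ and the generic \HOD}

If $N$ is any set-forcing extension of the model $V[G]$ above, then every
ground of $N$ contains $V$, and every ground of $V[G]$ is a ground of $N$. So
$V$ is the mantle of $N$, and is therefore definable in $N$ without
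parameters. This lets us confirm that the Cohen product makes no additional
set of ordinals ordinal definable, in contrast with a coding forcing.

\begin{observation}
If $G$ is $V$-generic for the Cohen product, then
$$\gHOD^{V[G]}=\HOD^{V[G]}=\HOD^V.$$
\end{observation}

\begin{proof}
By the preceding remark, $\HOD^V\of\HOD^N$ for every set-forcing extension $N$
of $V[G]$. The Cohen product is definable without parameters and is weakly
homogeneous, by flipping bits, and so $\HOD^{V[G]}\of\HOD^V$.
\end{proof}

To raise the {\HOD}s to $V$ we must in general give up homogeneity, and we
follow~\cite{FHR} in letting the generic filter make a choice at each
coordinate. Since $V$ is already definable, however, it is enough to choose
whether to force there at all. The choices can be read off by comparing the
extension with $V$, much as Hamkins and Reitz~\cite{HR} do over $L$.

\begin{theorem}[{\cite[theorem~66]{FHR}}]\label{Theorem.HOD}
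For every model $V$ of \ZFC\ there is a class-forcing extension
$V[G]\models\ZFC$ with
$$V=\Mantle^{V[G]}=\gMantle^{V[G]}=\gHOD^{V[G]}=\HOD^{V[G]}.$$
\end{theorem}

\begin{proof}
Define $\kappa_\alpha$ by the same recursion, but let $\Q_\alpha$ be the
lottery sum of $\Add(\kappa_\alpha,1)$ and trivial forcing, that is, their
disjoint union beneath a new top element. Fact~\ref{Fact.Product} still
applies. Let $G$ be generic for the set-support product, and let $A$ be the
class of coordinates at which $G$ chooses Cohen forcing. A condition can be
extended to make any set-length pattern of choices beyond its support. So for
every ordinal $\lambda$ and every $x\of\lambda$ in $V$, there are arbitrarily
large $\eta$ with
\begin{equation}\label{Eq.Pattern}
x=\{i<\lambda\mid\eta+i\in A\}.
\end{equation}
In particular, $A$ is unbounded. The proof of theorem~\ref{Theorem.Mantle}
needed Cohen forcing only at one sufficiently large coordinate $\alpha$, which
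we may now take in $A$, and so $V=\Mantle^{V[G]}=\gMantle^{V[G]}$.

To see that $V\of\gHOD^{V[G]}$, let $N=V[G][k]$, where $k$ is generic for a
partial order $\Sb$ on an ordinal $\nu$. As above, $V$ is the mantle of $N$,
and so $V$ and the sequence of the $\kappa_\alpha$ are definable in $N$
without parameters. Fix $\beta$ with $\Sb\in V[G_\beta]$ and
$\nu<\kappa_\beta$. We claim that an ordinal $\alpha\geq\beta$ is in $A$
exactly when $N$ has a set $b\of\kappa_\alpha$ that is not in $V$, although
$b\cap\xi\in V$ for all $\xi<\kappa_\alpha$. If $\alpha\in A$, then the Cohen
set at $\alpha$ is such a set. If $\alpha\notin A$, then $N=U[G_\alpha*k]$ is
an extension of $U=V[G^{\alpha+1}]$ by forcing of size less than
$\kappa_\alpha$. If each $b\cap\xi$ is in $V$, and $\dot b\in U$ is a name for
$b$, then each $\dot b\cap\xi$ is decided by a condition in $G_\alpha*k$, and
one condition serves for unboundedly many $\xi$. So $b$ is in $U$, which has
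the same subsets of $\kappa_\alpha$ as $V$. This proves the claim. It follows
that $A\setminus\beta$ is definable in $N$ from $\beta$, and so
by~\eqref{Eq.Pattern} every set of ordinals of $V$ is in $\HOD^N$. Hence
$V\of\HOD^N$, as required.

Finally, $\HOD^{V[G]}\of V$ by the homogeneity argument of~\cite{FHR}. Let $z$
be a set of ordinals in $\HOD^{V[G]}$, and take $\alpha$ with
$\kappa_\alpha>\sup z$. By density, some condition in $G_\alpha$ makes all the
choices below $\alpha$. Beneath it, $\P_\alpha$ is a product of Cohen forcing
and so is weakly homogeneous. Thus $V[G]$ is a weakly homogeneous set-forcing
extension of $V[G^\alpha]$, which implies $z\in V[G^\alpha]$ and hence
$z\in V$. We conclude that $V\of\gHOD^{V[G]}\of\HOD^{V[G]}\of V$.
\end{proof}

\begin{thebibliography}{McA71}

\bibitem[FHR15]{FHR}
G.~Fuchs, J.~D. Hamkins and J.~Reitz.
Set-theoretic geology.
{\em Ann. Pure Appl. Logic} 166 (2015), 464--501. arXiv:1107.4776.

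\bibitem[Git85]{Git}
M.~Gitik.
Nonsplitting subset of $\mathcal P_\kappa(\kappa^+)$.
{\em J. Symbolic Logic} 50 (1985), 881--894.

\bibitem[HR17]{HR}
J.~D. Hamkins and J.~Reitz.
The set-theoretic universe $V$ is not necessarily a class-forcing extension of
\HOD. arXiv:1709.06062, 2017.

\bibitem[Lav07]{Lav}
R.~Laver.
Certain very large cardinals are not created in small forcing extensions.
{\em Ann. Pure Appl. Logic} 149 (2007), 1--6.

\bibitem[McA71]{McA}
K.~McAloon.
Consistency results about ordinal definability.
{\em Ann. Math. Logic} 2 (1971), 449--467.

\bibitem[Rei06]{Rei06}
J.~Reitz.
{\em The Ground Axiom}.
PhD thesis, The Graduate Center of the City University of New York, 2006.
arXiv:math/0609064.

\bibitem[Rei07]{Rei07}
J.~Reitz.
The ground axiom.
{\em J. Symbolic Logic} 72 (2007), 1299--1317.

\bibitem[RW19]{RW}
J.~Reitz and K.~J. Williams.
Inner mantles and iterated \HOD.
{\em Math. Log. Q.} 65 (2019), 498--510. arXiv:1810.08702.

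\bibitem[VW98]{VW}
B.~Veli\v{c}kovi\'c and W.~H. Woodin.
Complexity of reals in inner models of set theory.
{\em Ann. Pure Appl. Logic} 92 (1998), 283--295. arXiv:math/9501203.

\bibitem[Woo11]{Woo}
W.~H. Woodin.
The continuum hypothesis, the generic-multiverse of sets, and the $\Omega$
conjecture. In {\em Set Theory, Arithmetic, and Foundations of Mathematics},
Cambridge University Press, 2011, 13--42.

\end{thebibliography}

\end{document}
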